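\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Graph}{\mathcal{G}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mVD}{\mathsf{V}_{\mathrm{D}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[Isoperimetric inequalities for the heat content]
{Kohler-Jobin and Faber--Krahn inequalities\\ for the heat content of compact quantum graphs}
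\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the heat content of a compact metric graph with at least one Dirichlet vertex lies, at every time, between the heat contents of two intervals with mixed Dirichlet/Neumann conditions: the one with the same ground-state energy and the one with the same total length. Equality at a single time, on either side, forces the graph to be such an interval. The lower bound is a parabolic Kohler-Jobin inequality and holds even for the heat flux. The upper bound settles a question of Bifulco and T\"aufer. Integration in time yields sharp bounds for all exit time moments, the first of which is the torsional rigidity. For open subsets of $\R^d$ we prove a time-averaged form of the lower bound that strengthens the classical Kohler-Jobin inequality: balls minimize the ground-state energy among sets whose torsion function has given $L^2$-norm.
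\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about how fast a metric graph can lose heat. Let $\Graph$ be a compact metric graph with a non-empty set $\mVD$ of Dirichlet vertices, and let $u$ solve
\begin{equation}\label{eq:heat}
\left\{
\begin{aligned}
\partial_t u(t,x)&=\Delta u(t,x),\quad &&t>0,\ x\in\Graph,\\
u(t,\mathsf v)&=0,&&t>0,\ \mathsf v\in\mVD,\\
u(0,x)&=1,&&x\in\Graph,
\end{aligned}
\right.
\end{equation}
with continuity and Kirchhoff conditions at the remaining vertices. The \emph{heat content} of $\Graph$ is $\Q_\Graph(t):=\int_\Graph u(t,x)\ud x$. Its initial value is the total length $|\Graph|$, its exponential decay rate is the ground-state energy $\lambda_1(\Graph)$, and its integral over $(0,\infty)$ is the torsional rigidity $T(\Graph)$.

For Euclidean domains, these three quantities are ordered by two classical theorems. By the Saint-Venant inequality, balls have the largest torsional rigidity at given volume. By the Kohler-Jobin inequality, conjectured in \cite{PolSze51} and proved in \cite{Koh78} (see also \cite{Bra14}), they have the smallest torsional rigidity at given ground-state energy. Mugnolo and Pl\"umer \cite{MugPlu23} established both results for metric graphs. If $J_a$ denotes the interval of length $a$ with one Dirichlet and one Neumann endpoint, their two main theorems read
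\begin{equation}\label{eq:MP}
T(J_\ell)\le T(\Graph)\le T(J_L),\qquad\hbox{where}\quad \ell:=\frac{\pi}{2\sqrt{\lambda_1(\Graph)}},\quad L:=|\Graph|.
\end{equation}
The theory has since been extended to $\delta$-vertex conditions \cite{OzcTau24} and to the $p$-Laplacian \cite{Ozc26}.

Mugnolo and Pl\"umer regard the torsional rigidity as a tractable substitute for the heat content, which lacks a comparable variational characterization. Much less is known about $\Q_\Graph$ itself. Bifulco and Mugnolo \cite{BifMug25} found a path-sum formula, small-time asymptotics and surgery principles. Bifulco and T\"aufer \cite{BifTau25} proved that $\Q_\Graph(t)\le\Q_{J_L}(t)$ for large $t$ and, if the edge lengths are rationally dependent, for small $t$. Both thresholds depend on the graph, and they left open whether the inequality is true at all times, as it is for domains \cite{BurSch01}.

Our main result is that both inequalities in \eqref{eq:MP} hold before integrating in time:
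\begin{equation}\label{eq:main}
\Q_{J_\ell}(t)\le \Q_\Graph(t)\le \Q_{J_L}(t)\qquad\hbox{for all }t>0,
\end{equation}
and both are strict at all times unless $\Graph=J_L$ (see Theorems~\ref{thm:fk} and~\ref{thm:kj}). The lower bound even survives one more differentiation. The \emph{heat flux} $\F_\Graph:=-\Q_\Graph'$ through the Dirichlet vertices satisfies
\begin{equation}\label{eq:main-flux}
\F_{J_\ell}(t)\le \F_\Graph(t)\qquad\hbox{for all }t>0.
\end{equation}
We are not aware of an earlier Kohler-Jobin inequality at fixed time, on graphs or on domains. The lower bound in \eqref{eq:main} becomes Nicaise's inequality \cite{Nic87} as $t\to0$, the Kohler-Jobin inequality upon integration, and an inequality of Payne--Rayner type \cite{PayRay72} as $t\to\infty$. It also shows that a measurement of the heat content at any one time gives a sharp lower bound on $\lambda_1(\Graph)$.

The two halves of \eqref{eq:main} have different proofs. For the upper bound we adapt the parabolic symmetrization of Bandle \cite{Ban76}, see also \cite{MosRak86}, and we count the points of level sets as in \cite{Fri05,BanLev17,BerKenKur17}. The lower bound involves no rearrangement. It rests on the pointwise estimate
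\begin{equation}\label{eq:grad-intro}
\psi'(x)^2+\lambda_1\psi(x)^2\le \lambda_1^2\|\psi\|_{L^1}^2
\end{equation}
for the ground state $\psi$, and on the fact that the temperature of an interval is at all times a concave function of its ground state. Together they turn the temperature of $J_\ell$, transplanted along the level sets of $\psi$, into a subsolution of \eqref{eq:heat} whose boundary flux is exactly $\F_{J_\ell}$. Transplanting along the level sets of $\psi$ is Kohler-Jobin's idea. The use of gradient bounds for comparison with a one-dimensional model is familiar under convexity or curvature assumptions \cite{CheYau81,Pay81,Kro92}. On graphs, \eqref{eq:grad-intro} needs no such assumption.

The article is organized as follows. Section~\ref{sec:basic} fixes the notation and describes the extremal graphs. Section~\ref{sec:level} collects two facts about level sets. In Section~\ref{sec:heat} we prove \eqref{eq:main} and \eqref{eq:main-flux}, improve the upper bound for doubly connected graphs, and deduce sharp bounds for all exit time moments.

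Section~\ref{sec:domains} concerns the lower bound for open subsets of $\R^d$, and its expected improvement for doubly connected graphs. In these two settings we have not been able to prove the inequality at fixed time. We prove instead that it holds after integration against each of the weights $t\e^{\alpha t}$, $\alpha<\lambda_1$ (Theorem~\ref{thm:domains}). This is already stronger than the classical Kohler-Jobin inequality.

\section{Preliminaries and notation}\label{sec:basic}

We work in the following setting.

\begin{assumption}\label{ass:graph}
The metric graph $\Graph$ is connected and has finitely many edges, each of finite length. A non-empty subset $\mVD$ of its vertex set $\mV$ is fixed.
\end{assumption}

The Laplacian $\Delta$ acts edgewise as the second derivative. Its domain $D(\Delta)$ consists of the continuous, edgewise $H^2$-functions that vanish on $\mVD$ and whose outgoing derivatives add up to zero at every other vertex. The lowest eigenvalue of $-\Delta$ is $\lambda_1=\lambda_1(\Graph)>0$. We identify graphs that differ only by gluing of Dirichlet vertices or by non-Dirichlet vertices of degree two, since they have the same Laplacian. We call $\Graph$ \emph{doubly connected} if it has no bridge once all Dirichlet vertices are glued.

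The semigroup $(\e^{t\Delta})_{t\ge0}$ is self-adjoint, analytic and sub-Markovian. Its kernel is strictly positive at each pair of points in the same component of $\Graph\setminus\mVD$. For these standard facts see \cite{BifMug25} and the references therein.

\begin{definition}
Let $u(t):=\e^{t\Delta}\1$ and $f(t):=-\partial_tu(t)=-\Delta u(t)$. The \emph{heat content} and the \emph{heat flux} of $\Graph$ at time $t>0$ are
\[
\Q_\Graph(t):=\int_\Graph u(t,x)\ud x,\qquad \F_\Graph(t):=-\Q_\Graph'(t)=\int_\Graph f(t,x)\ud x.
\]
\end{definition}

Since $u(t+h)=\e^{t\Delta}u(h)\le u(t)$, we have $f\ge0$. Moreover $f(t)=\e^{t\Delta/2}f(t/2)$, and $f(t/2)$ does not vanish identically on any component of $\Graph\setminus\mVD$, because $\Delta$ is injective there. Hence
\begin{equation}\label{eq:pos}
0<u(t,x)<1\quad\hbox{and}\quad f(t,x)>0\qquad\hbox{for all }t>0,\ x\in\Graph\setminus\mVD.
\end{equation}

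\begin{example}\label{exa:basic}
(1) Let $J_a=[0,a]$ with $\mVD=\{0\}$. The solution of \eqref{eq:heat} and the heat content are
\begin{equation}\label{eq:interval}
\begin{split}
w_a(t,y)&=\frac4\pi\sum_{k\text{ odd}}\frac1k\,\e^{-\frac{k^2\pi^2t}{4a^2}}\sin\frac{k\pi y}{2a},\\
\Q_{J_a}(t)&=\frac{8a}{\pi^2}\sum_{k\text{ odd}}\frac1{k^2}\,\e^{-\frac{k^2\pi^2t}{4a^2}},
\end{split}
\end{equation}
where $k$ runs over the positive odd integers, and $\F_{J_a}(t)=\partial_yw_a(t,0)$. By \eqref{eq:pos} the function $w_a(t,\cdot)$ is strictly concave. The Neumann condition therefore gives $\partial_yw_a(t,y)>0$ for $0\le y<a$.

(2) A \emph{caterpillar graph} has vertices $\mathsf v_0,\ldots,\mathsf v_n$, where $\mathsf v_{j-1}$ is joined to $\mathsf v_j$ by two edges of equal length and $\mVD=\{\mathsf v_0\}$. For $n=1$ this is an interval with two Dirichlet endpoints. On a caterpillar graph of total length $L$ the solution of \eqref{eq:heat} is $w_{L/2}(t,\dist(x,\mathsf v_0))$, so that $\Q_\Graph=2\Q_{J_{L/2}}$.
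\end{example}

\section{Level sets of superharmonic functions}\label{sec:level}

To treat two cases at once we fix a number $\eta\in\{1,2\}$, where the value $\eta=2$ is allowed only if $\Graph$ is doubly connected.

We call $z\in D(\Delta)$ \emph{strictly superharmonic} if $-\Delta z$ is continuous on $\Graph$ and positive on $\Graph\setminus\mVD$. Such a function is positive on $\Graph\setminus\mVD$ and strictly concave on each edge. In particular, it has finitely many critical points and all its level sets are finite. A value $c\in(0,\max z)$ is \emph{regular} if it is attained neither at a vertex nor at a critical point. Only finitely many values are not regular. We put
\[
n_z(c):=\#\{z=c\},\qquad \mu_z(c):=|\{z>c\}|,\qquad \gamma_z(c):=\int_{\{z>c\}}(-\Delta z)\ud x.
\]
The functions $\mu_z$ and $\gamma_z$ are continuous, and $\mu_z$ is a decreasing bijection from $[0,\max z]$ onto $[0,|\Graph|]$. Its inverse $z^*$ is the \emph{decreasing rearrangement} of $z$.

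\begin{lemma}\label{lem:level}
Let $z$ be strictly superharmonic. For each regular value $c$ we have
\begin{equation}\label{eq:level}
\gamma_z(c)=\sum_{x\in\{z=c\}}|z'(x)|,\qquad -\mu_z'(c)=\sum_{x\in\{z=c\}}\frac1{|z'(x)|},
\end{equation}
and
\begin{equation}\label{eq:CS}
-\gamma_z(c)\mu_z'(c)\ge\eta^2.
\end{equation}
Equality holds in \eqref{eq:CS} if and only if $n_z(c)=\eta$ and $|z'|$ is constant on $\{z=c\}$. Furthermore, $z^*$ is Lipschitz continuous with constant $\|z'\|_\infty$, and
\begin{equation}\label{eq:talenti-graph}
-\eta^2(z^*)'(s)\le\gamma_z(z^*(s))\qquad\hbox{for all but finitely many }s.
\end{equation}
\end{lemma}

\begin{proof}
Integrate $-z''$ over $\{z>c\}$. The contributions of the vertices cancel by the Kirchhoff condition, which gives the first identity. The second follows from the inverse function theorem. By the Cauchy--Schwarz inequality, the product of the two sums is at least $n_z(c)^2$, with equality precisely when all $|z'(x)|$ agree.

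Clearly $n_z(c)\ge1$. If $n_z(c)=1$, then one interior point of an edge separates $\{z>c\}$ from $\mVD$, so $\Graph$ is not doubly connected. Hence $n_z(c)\ge\eta$. The assertions on $z^*$ follow from $(z^*)'(s)=1/\mu_z'(z^*(s))$.
\end{proof}

The next lemma will identify the equality cases. Similar arguments appear in \cite{Fri05,BanLev17,BerKenKur17}.

\begin{lemma}\label{lem:rigid}
Let $z$ be strictly superharmonic, and let equality hold in \eqref{eq:CS} for a.e.\ $c\in(0,\max z)$. If $\eta=1$, then $\Graph=J_{|\Graph|}$. If $\eta=2$, then $\Graph$ is a caterpillar graph.
\end{lemma}

\begin{proof}
Let $0=c_0<\cdots<c_N=\max z$ be the values that are not regular, and regard all points at which they are attained as vertices. Then $z$ maps each edge bijectively onto one of the intervals $[c_{j-1},c_j]$. By assumption there are exactly $\eta$ edges over each interval, and they have the same length $\int_{c_{j-1}}^{c_j}|z'|^{-1}\ud c$.

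Every vertex outside $\mVD$ is the upper end of some edge. Otherwise all outgoing derivatives there would be positive, by strict concavity, against the Kirchhoff condition. If $\eta=1$, there is thus one vertex on each level and $\Graph$ is a path starting in $\mVD$.

If $\eta=2$, the two edges over $[c_{j-1},c_j]$ either share their upper end, which is then the only vertex on level $c_j$, or they end in two different vertices. In the second case neither vertex has degree one, as there is no bridge. Then $j<N$ and each of the two edges is continued by exactly one edge over $[c_j,c_{j+1}]$. Hence $\Graph$ is a chain of pairs of arcs of equal length.
\end{proof}

\section{Heat content estimates}\label{sec:heat}

\subsection{Upper estimates: Faber--Krahn Inequality}

We first answer the question of Bifulco and T\"aufer.

\begin{theorem}\label{thm:fk}
Let $\Graph$ satisfy Assumption~\ref{ass:graph} and let $L=|\Graph|$. For each $t>0$,
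\begin{equation}\label{eq:fk1}
\Q_\Graph(t)\le\Q_{J_L}(t),
\end{equation}
with equality if and only if $\Graph=J_L$. If $\Graph$ is doubly connected, then for each $t>0$
\begin{equation}\label{eq:fk2}
\Q_\Graph(t)\le2\Q_{J_{L/2}}(t),
\end{equation}
with equality if and only if $\Graph$ is a caterpillar graph.
\end{theorem}

\begin{proof}
By \eqref{eq:pos}, $u(\tau)$ is strictly superharmonic for each $\tau>0$. Let $u^*(\tau,\cdot)$ be its decreasing rearrangement and put
\[
U(\tau,s):=\int_0^su^*(\tau,\sigma)\ud\sigma=\max_{|E|=s}\int_Eu(\tau,x)\ud x.
\]
The maximum is attained at $E_{\tau,s}:=\{u(\tau)>u^*(\tau,s)\}$. The map $\tau\mapsto u(\tau)$ is smooth with values in $D(\Delta)$, and rearrangement is a contraction for the supremum norm. Together with Lemma~\ref{lem:level}, this shows that $u^*$ and $U$ are locally Lipschitz continuous on $(0,\infty)\times[0,L]$.

The function $\tau'\mapsto U(\tau',s)-\int_{E_{\tau,s}}u(\tau',x)\ud x$ is non-negative and vanishes at $\tau'=\tau$. Wherever $\partial_\tau U$ exists, we therefore have
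\[
\partial_\tau U(\tau,s)=\int_{E_{\tau,s}}\Delta u(\tau,x)\ud x=-\gamma_{u(\tau)}(u^*(\tau,s)).
\]
By \eqref{eq:talenti-graph},
\begin{equation}\label{eq:deficit}
R:=\eta^2\partial_su^*-\partial_\tau U\ge0\qquad\hbox{a.e.\ in }(0,\infty)\times(0,L).
\end{equation}

We test this inequality against the solution on the model graph. Let
\[
w(\tau,s):=w_{L/\eta}\Big(\tau,\frac{L-s}{\eta}\Big),\qquad k:=-\partial_sw.
\]
Then $w(\tau,L)=0$ and $\int_0^Lw(\tau,s)\ud s=\eta\Q_{J_{L/\eta}}(\tau)$. By Example~\ref{exa:basic}.(1), $k>0$ for $0<s\le L$, and
\[
\partial_\tau k=\eta^2\partial_s^2k,\qquad k(\tau,0)=0,\qquad \partial_sk(\tau,L)=0.
\]
Fix $t>0$ and consider, for $0<\tau<t$, the locally Lipschitz continuous function
\[
I(\tau):=\int_0^Lu^*(\tau,s)w(t-\tau,s)\ud s=\int_0^LU(\tau,s)k(t-\tau,s)\ud s.
\]
Since $U(\tau,0)=0$ and $u^*(\tau,L)=0$, two integrations by parts give $\int_0^LU\,\partial_s^2k\ud s=\int_0^Lk\,\partial_su^*\ud s$, without boundary terms. Hence
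\[
I'(\tau)=-\int_0^LR(\tau,s)k(t-\tau,s)\ud s\qquad\hbox{for a.e.\ }\tau\in(0,t).
\]
Both $u^*(\tau,\cdot)$ and $w(\tau,\cdot)$ take values in $[0,1]$ and tend to $1$ in $L^1(0,L)$ as $\tau\to0$. So $I(0+)=\eta\Q_{J_{L/\eta}}(t)$ and $I(t-)=\Q_\Graph(t)$, and we arrive at
\begin{equation}\label{eq:fk-identity}
\eta\Q_{J_{L/\eta}}(t)-\Q_\Graph(t)=\int_0^t\int_0^LR(\tau,s)k(t-\tau,s)\ud s\ud\tau\ge0.
\end{equation}
This proves \eqref{eq:fk1} and \eqref{eq:fk2}.

If equality holds, then $R(\tau,\cdot)=0$ a.e.\ for a.e.\ $\tau\in(0,t)$. The Lipschitz function $u^*(\tau,\cdot)$ maps null sets to null sets, so for a.e.\ such $\tau$ the function $z=u(\tau)$ satisfies \eqref{eq:CS} with equality for a.e.\ $c$. Lemma~\ref{lem:rigid} now identifies $\Graph$. The converse is contained in Example~\ref{exa:basic}.
\end{proof}

\subsection{Lower estimates: Kohler-Jobin Inequality}

The following is our main theorem.

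\begin{theorem}\label{thm:kj}
Let $\Graph$ satisfy Assumption~\ref{ass:graph} and let $\ell=\pi/(2\sqrt{\lambda_1})$, so that $\lambda_1(J_\ell)=\lambda_1(\Graph)$. Then
\begin{equation}\label{eq:kj}
\Q_\Graph(t)\ge\Q_{J_\ell}(t)\quad\hbox{and}\quad\F_\Graph(t)\ge\F_{J_\ell}(t)\qquad\hbox{for all }t>0.
\end{equation}
If either inequality is an equality at some $t>0$, then $\Graph=J_\ell$.

If $\Graph\setminus\mVD$ is connected and $\psi$ is the positive ground state with $\sqrt{\lambda_1}\int_\Graph\psi\ud x=1$, then $\psi\le1$ and
\begin{equation}\label{eq:kj-pointwise}
u(t,x)\ge w_\ell\Big(t,\frac{\arcsin\psi(x)}{\sqrt{\lambda_1}}\Big)\qquad\hbox{for all }t>0,\ x\in\Graph.
\end{equation}
\end{theorem}

We make two reductions. First, $\Q_\Graph$ and $\F_\Graph$ are sums of positive terms, one for each component of $\Graph\setminus\mVD$, and $\lambda_1$ is the ground-state energy of one of these components. If there are several components, then \eqref{eq:kj} for that one implies \eqref{eq:kj} for $\Graph$, with strict inequalities. Second, multiplying all edge lengths by $r>0$ replaces $\lambda_1$, $\ell$ and $\Q_\Graph(t)$ by $r^{-2}\lambda_1$, $r\ell$ and $r\Q_\Graph(r^{-2}t)$, and leaves the assertions invariant. For the rest of this subsection we may thus assume that
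\begin{equation}\label{eq:normal}
\Graph\setminus\mVD\hbox{ is connected},\qquad\lambda_1=1,\qquad\ell=\frac\pi2,\qquad\int_\Graph\psi\ud x=1.
\end{equation}
Then $\psi$ is strictly superharmonic. We write $J:=J_{\pi/2}$; its ground state is the sine function.

The proof needs two lemmata. The first starts with the computation of Payne and Rayner \cite{PayRay72}. What is particular to graphs is that the flux through a level set controls the derivative at each of its points.

\begin{lemma}\label{lem:gradient}
Under \eqref{eq:normal}, the function
\[
\delta:=1-\psi^2-(\psi')^2
\]
is non-negative and constant on each edge. It vanishes identically only if $\Graph=J$.
\end{lemma}

\begin{proof}
Since $\psi''=-\psi$, we have $\delta'=0$ on each edge. Let $\gamma(c):=\gamma_\psi(c)=\int_{\{\psi>c\}}\psi\ud x$. Then $\gamma(0)=1$, and $\gamma'(c)=c\mu_\psi'(c)$ at regular values. By \eqref{eq:CS} with $\eta=1$,
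\[
\frac{\mathrm d}{\mathrm dc}\big(\gamma(c)^2+c^2\big)=2c\big(\gamma(c)\mu_\psi'(c)+1\big)\le0
\]
for all but finitely many $c$. As $\gamma$ is continuous, $\gamma(c)^2+c^2\le1$ on $[0,\max\psi]$. If $c=\psi(x)$ is regular, \eqref{eq:level} yields
\begin{equation}\label{eq:one-point}
|\psi'(x)|\le\sum_{y\in\{\psi=c\}}|\psi'(y)|=\gamma(c)\le\sqrt{1-\psi(x)^2}.
\end{equation}
Each edge contains such points $x$, so $\delta\ge0$.

If $\delta\equiv0$, then \eqref{eq:one-point} is a chain of equalities and $n_\psi(c)=1$ for all regular $c$. Lemma~\ref{lem:rigid} gives $\Graph=J_{|\Graph|}$, and $|\Graph|=\pi/2$ because $\lambda_1=1$.
\end{proof}

Next we express the temperature of $J$ as a function of its ground state.

\begin{lemma}\label{lem:profile}
The function $g(t,c):=w_{\pi/2}(t,\arcsin c)$ is smooth on $(0,\infty)\times[0,1]$ and has the following properties.
\begin{enumerate}[(1)]
\item $\partial_tg=(1-c^2)\partial_c^2g-c\,\partial_cg$.
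\item $g(t,0)=0$ and $\partial_cg(t,0)=\F_J(t)$.
\item $0\le g\le1$. Moreover $g(t,c)\to1$ as $t\to0$ for each $c\in(0,1]$, and $g(t,\cdot)\to0$ uniformly as $t\to\infty$.
\item $\partial_c^2g(t,c)<0$ for all $t>0$ and $c\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $k$, the function $\sin(k\arcsin c)$ is, up to sign, the Chebyshev polynomial of degree $k$. Its derivatives of any fixed order are bounded on $[-1,1]$ by a power of $k$. Hence the series \eqref{eq:interval} may be differentiated termwise in $t$ and $c$, up to $c=1$. Property (1) is the heat equation in the variable $c=\sin y$, and (2) and (3) are the corresponding properties of $w_{\pi/2}$.

To prove (4), put $q_n:=\e^{-8nt}$. Jacobi's product formula for the theta function $\theta_2$ with nome $\e^{-4t}$, see \cite[(20.5.2)]{DLMF}, states that
\[
\sum_{k\text{ odd}}\e^{-k^2t}\cos ky=\e^{-t}\cos y\prod_{n=1}^\infty(1-q_n)(1+2q_n\cos2y+q_n^2).
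\]
The left-hand side is $\frac\pi4\partial_yw_{\pi/2}(t,y)$. Dividing by $\cos y$ we find
\[
\partial_cg(t,c)=\frac4\pi\,\e^{-t}\prod_{n=1}^\infty(1-q_n)\big((1+q_n)^2-4q_nc^2\big).
\]
All factors are positive for $c\in[0,1]$, so $\partial_cg>0$ and
\[
\frac{\partial_c^2g(t,c)}{\partial_cg(t,c)}=-\sum_{n=1}^\infty\frac{8q_nc}{(1+q_n)^2-4q_nc^2}<0\qquad\hbox{for }c\in(0,1].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kj}]
Assume \eqref{eq:normal}. By Lemma~\ref{lem:gradient} we have $0\le\psi\le1$, so we can define
\[
\underline u(t,x):=g(t,\psi(x)),\qquad\rho(t,x):=-\delta(x)\,\partial_c^2g(t,\psi(x)).
\]
By the two lemmata, $\rho\ge0$. If $\Graph\ne J$, there is an edge in whose interior $\rho(t,\cdot)>0$ for all $t>0$.

\emph{Step 1: $\underline u$ is a subsolution.} At a vertex $\mathsf v$, all outgoing derivatives of $\underline u(t)$ are those of $\psi$ multiplied by the same number $\partial_cg(t,\psi(\mathsf v))$. Since also $g(t,0)=0$, we have $\underline u(t)\in D(\Delta)$, with smooth dependence on $t>0$. By Lemma~\ref{lem:profile}.(1) and $\psi''=-\psi$,
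\begin{equation}\label{eq:sub}
\partial_t\underline u-\Delta\underline u=(1-\psi^2)\partial_c^2g-\psi\,\partial_cg-\big((\psi')^2\partial_c^2g-\psi\,\partial_cg\big)=-\rho.
\end{equation}
Duhamel's formula gives
\[
\underline u(t)=\e^{(t-\varepsilon)\Delta}\underline u(\varepsilon)-\int_\varepsilon^t\e^{(t-s)\Delta}\rho(s)\ud s\qquad\hbox{for }0<\varepsilon<t.
\]
By Lemma~\ref{lem:profile}.(3), $\underline u(\varepsilon)\to\1$ in $L^2(\Graph)$ as $\varepsilon\to0$. Hence, by monotone convergence,
\[
u(t)-\underline u(t)=\int_0^t\e^{(t-s)\Delta}\rho(s)\ud s\ge0,
\]
which is \eqref{eq:kj-pointwise}. Integrating over $\Graph$ and using the symmetry of the semigroup, we obtain
\begin{equation}\label{eq:past}
\Q_\Graph(t)-\int_\Graph\underline u(t,x)\ud x=\int_0^t\int_\Graph u(t-s,x)\rho(s,x)\ud x\ud s.
\end{equation}

\emph{Step 2: $\underline u$ has the flux of the interval.} For $z\in D(\Delta)$, the integral $-\int_\Graph\Delta z\ud x$ is the sum of the outgoing derivatives of $z$ at the Dirichlet vertices. For $z=\psi$ this sum equals $\int_\Graph\psi\ud x=1$. For $z=\underline u(t)$ it therefore equals $\partial_cg(t,0)=\F_J(t)$. Integrating \eqref{eq:sub} over $\Graph$ thus yields
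\[
\frac{\mathrm d}{\mathrm dt}\int_\Graph\underline u(t,x)\ud x=-\F_J(t)-\int_\Graph\rho(t,x)\ud x.
\]
Since $\underline u(t)\to0$ uniformly as $t\to\infty$, we conclude that
\begin{equation}\label{eq:future}
\int_\Graph\underline u(t,x)\ud x-\Q_J(t)=\int_t^\infty\int_\Graph\rho(s,x)\ud x\ud s.
\end{equation}

\emph{Step 3: conclusion.} Set $u(\tau,x):=1$ for $\tau\le0$. The sum of \eqref{eq:past} and \eqref{eq:future} is the identity
\begin{equation}\label{eq:kj-identity}
\Q_\Graph(t)-\Q_J(t)=\int_0^\infty\int_\Graph u(t-s,x)\rho(s,x)\ud x\ud s.
\end{equation}
The integrand is non-negative, which proves the first inequality in \eqref{eq:kj}. It is also non-increasing in $t$. We may therefore apply Fatou's lemma to the difference quotients of \eqref{eq:kj-identity}, and find
\begin{equation}\label{eq:flux-lower}
\F_\Graph(t)-\F_J(t)\ge\int_0^t\int_\Graph f(t-s,x)\rho(s,x)\ud x\ud s\ge0.
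\end{equation}
If $\Graph\ne J$, the integrals in \eqref{eq:kj-identity} and \eqref{eq:flux-lower} are strictly positive for each $t>0$, by \eqref{eq:pos}.
\end{proof}

\subsection{Spectral and torsional estimates}

By \eqref{eq:interval}, $\Q_{J_a}(t)$ is strictly increasing in $a$. Hence Theorem~\ref{thm:kj} solves a shape optimization problem for each fixed time.

\begin{corollary}
Let $t,a>0$. If $\Q_\Graph(t)\le\Q_{J_a}(t)$, then $\lambda_1(\Graph)\ge\pi^2/(4a^2)$, with equality if and only if $\Graph=J_a$.
\end{corollary}

For $s>0$ let
\[
T_s(\Graph):=\big\langle(-\Delta)^{-s}\1,\1\big\rangle_{L^2}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Q_\Graph(t)\ud t.
\]
Then $T_1$ is the torsional rigidity. In general, $\Gamma(s+1)T_s(\Graph)$ is the $s$-th moment of the hitting time of $\mVD$ for the diffusion generated by $\Delta$, integrated over the starting point. For integer $s$ these numbers form the moment spectrum studied in \cite{ColKagMcd17}. Integrating \eqref{eq:main} against $t^{s-1}$ and using \eqref{eq:interval}, we obtain the following.

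\begin{corollary}\label{cor:moments}
Let $s>0$ and $C_s:=\frac4\pi\sum_{k\text{ odd}}k^{-2s-2}$. Then
\[
C_s\,\lambda_1(\Graph)^{-s-\frac12}\le T_s(\Graph)\le C_s\Big(\frac{2|\Graph|}{\pi}\Big)^{2s+1},
\]
and both inequalities are strict unless $\Graph=J_{|\Graph|}$. For doubly connected graphs the upper bound can be divided by $4^s$, with equality precisely for caterpillar graphs.
\end{corollary}

\begin{remark}
(1) Since $C_1=\pi^3/24$, the case $s=1$ is \eqref{eq:MP}. In particular, this gives a proof of the Kohler-Jobin inequality for general metric graphs that does not use the Kohler-Jobin rearrangement.

(2) Let $\Graph\setminus\mVD$ be connected. Multiplying the first inequality in \eqref{eq:kj} by $\e^{\lambda_1t}$ and letting $t\to\infty$ gives the Payne--Rayner-type inequality
\[
\|\psi\|_{L^1}^2\ge\frac4{\pi\sqrt{\lambda_1}}\|\psi\|_{L^2}^2.
\]

(3) The torsion function is $v=\int_0^\infty u(t)\ud t$. With $\psi$ normalized as in Theorem~\ref{thm:kj}, integration of \eqref{eq:kj-pointwise} yields the nonlinear landscape estimate
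\[
\arcsin\psi(x)\,\big(\pi-\arcsin\psi(x)\big)\le2\lambda_1v(x)\qquad\hbox{for all }x\in\Graph.
\]
On $J_\ell$ it is an equality at every point.
\end{remark}

\section{Appendix: Euclidean domains and doubly connected graphs}\label{sec:domains}

In this section $\Omega$ is either an open subset of $\R^d$ of finite measure, with the Dirichlet Laplacian, or a doubly connected graph. In the latter case we put $d=1$. Let $B\subset\R^d$ be a ball with
\[
\lambda_1(B)=\lambda_1(\Omega)=:\lambda.
\]
For $d=1$, $B$ is an interval with two Dirichlet endpoints. We have $m:=|B|\le|\Omega|$, by the Faber--Krahn inequality for domains and by \eqref{eq:fk2}, as $t\to\infty$, for graphs.

Theorem~\ref{thm:kj} suggests that $\Q_\Omega(t)\ge\Q_B(t)$ for all $t>0$. Its proof does not carry over, because in \eqref{eq:one-point} one would now need the gradient of $\psi$ to be bounded by its mean over the level set. We leave the inequality at fixed time open and prove an averaged version. For $\alpha<\lambda$ let
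\[
v_\alpha:=(-\Delta-\alpha)^{-1}\1=\int_0^\infty\e^{\alpha t}\e^{t\Delta}\1\ud t
\]
on $\Omega$, and let $b_\alpha$ be the corresponding function on $B$. Thus $v_0$ is the torsion function, and by the spectral theorem
\[
\|v_\alpha\|_{L^1}=\int_0^\infty\e^{\alpha t}\Q_\Omega(t)\ud t,\qquad\|v_\alpha\|_{L^2}^2=\int_0^\infty t\e^{\alpha t}\Q_\Omega(t)\ud t.
\]
Decreasing rearrangements are extended by zero to $(0,\infty)$, and $\omega_d$ is the volume of the unit ball.

\begin{theorem}\label{thm:domains}
For all $\alpha<\lambda$,
\begin{equation}\label{eq:domains}
\int_0^\infty t\e^{\alpha t}\big(\Q_\Omega(t)-\Q_B(t)\big)\ud t\ge\int_0^\infty(v_\alpha^*-b_\alpha^*)^2\ud s.
\end{equation}
The right-hand side is positive unless $|\Omega|=|B|$, that is, unless $\Omega$ is extremal for the Faber--Krahn inequality. In particular,
\begin{equation}\label{eq:L2-KJ}
\lambda_1(\Omega)^{2+\frac d2}\,\|v_0\|_{L^2}^2\ge\frac{2\,\omega_d\,j^{d+4}}{d^2(d+2)(d+4)},
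\end{equation}
where $j$ is the first positive zero of the Bessel function of order $\frac d2-1$. Equality holds for balls.
\end{theorem}

We use Talenti's differential inequality \cite{Tal76} in the following form. Put $a(s):=d^2\omega_d^{2/d}s^{2-2/d}$. Let $z$ be either $v_\alpha$ or a non-negative ground state supported in one component. Then $z$ is bounded and solves $-\Delta z=\kappa z+\beta$, with $(\kappa,\beta)=(\alpha,1)$ or $(\lambda,0)$. The rearrangement $z^*$ is locally absolutely continuous on $(0,|\Omega|)$, and $Z(s):=\int_0^sz^*\ud\sigma$ satisfies
\begin{equation}\label{eq:talenti}
-a(s)Z''(s)\le\kappa Z(s)+\beta s\qquad\hbox{for a.e.\ }s\in(0,|\Omega|),
\end{equation}
with equality if $\Omega=B$. For graphs $a\equiv4$, and \eqref{eq:talenti} is \eqref{eq:talenti-graph} with $\eta=2$; note that $1+\alpha v_\alpha>0$ by \eqref{eq:pos}.

For $\kappa\le\lambda$ let $y_\kappa$ be the radial solution of $-\Delta y=\kappa y$ that equals $1$ at the center of $B$. It is positive in $B$. Let $Y_\kappa(s)$ be its integral over the concentric ball of volume $s$. Then $Y_\kappa>0$ on $(0,m]$ and, by the divergence theorem, $-aY_\kappa''=\kappa Y_\kappa$.

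\begin{lemma}\label{lem:sturm}
Let $\kappa\le\lambda$. Let $W$ be Lipschitz continuous on $[0,m]$, with $W(0)=0$ and with $W'$ locally absolutely continuous on $(0,m)$. If $-aW''\le\kappa W$ a.e., then $W/Y_\kappa$ is non-decreasing on $(0,m]$.
\end{lemma}

\begin{proof}
The Wronskian $W'Y_\kappa-WY_\kappa'$ tends to $0$ as $s\to0$. Its derivative is $a^{-1}Y_\kappa(aW''+\kappa W)\ge0$. So the Wronskian is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
We write $v=v_\alpha$ and $b=b_\alpha$. Let $\psi$ and $\varphi$ be non-negative ground states of $\Omega$ and $B$, with $\psi$ supported in one component and $\|\psi\|_{L^1}=\|\varphi\|_{L^1}=1$. Put
\[
\Psi(s):=\int_0^s\psi^*\ud\sigma,\quad\Phi(s):=\int_0^s\varphi^*\ud\sigma,\quad W(s):=\int_0^s(v^*-b^*)\ud\sigma.
\]
On $[0,m]$, $\Phi$ is a positive multiple of $Y_\lambda$. We apply Lemma~\ref{lem:sturm} three times.

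First, $\Psi/\Phi$ is non-decreasing on $(0,m]$ by \eqref{eq:talenti}, and $\Psi\le1=\Phi$ on $[m,\infty)$. Hence $\Psi\le\Phi$ everywhere, which is Chiti's comparison \cite{Chi82}. We now use the Hardy--Littlewood inequality, followed by $\Psi\le\Phi$ and the monotonicity of $v^*$:
\[
\int_Bb\varphi\ud x=\frac1{\lambda-\alpha}=\int_\Omega v\psi\ud x\le\int_0^\infty v^*\psi^*\ud s\le\int_0^mv^*\varphi^*\ud s.
\]
Both $b$ and $\varphi$ are radially decreasing, so the left-hand side is $\int_0^mb^*\varphi^*\ud s$. As $W(0)=0$ and $\varphi^*(m)=0$, an integration by parts gives
\begin{equation}\label{eq:moment}
\int_0^mW\,|(\varphi^*)'|\ud s=\int_0^m(v^*-b^*)\varphi^*\ud s\ge0.
\end{equation}

Second, \eqref{eq:talenti} gives $-aW''\le\alpha W$ on $(0,m)$, so $W/Y_\alpha$ is non-decreasing. Hence there is $s_0\in[0,m]$ such that $W\le0$ on $(0,s_0)$ and $W\ge0$ on $(s_0,m)$.

Third, $-aY_\alpha''=\alpha Y_\alpha\le\lambda Y_\alpha$, so $Y_\alpha/Y_\lambda$ is non-decreasing. The function $-\Delta b=1+\alpha b$ is a radial solution of $-\Delta y=\alpha y$ with boundary value $1$, hence a positive multiple of $y_\alpha$. By the equality case of \eqref{eq:talenti}, $|(b^*)'|$ and $|(\varphi^*)'|$ are positive multiples of $Y_\alpha/a$ and $Y_\lambda/a$. Their quotient $r:=(b^*)'/(\varphi^*)'$ is therefore positive and non-decreasing, and it extends continuously to $[0,m]$.

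The last two observations show that $W\cdot(r-r(s_0))\ge0$ on $(0,m)$. Together with \eqref{eq:moment}, this yields
\[
\int_0^m(v^*-b^*)b^*\ud s=\int_0^mW\,r\,|(\varphi^*)'|\ud s\ge r(s_0)\int_0^mW\,|(\varphi^*)'|\ud s\ge0.
\]
Now \eqref{eq:domains} follows from
\[
\|v\|_{L^2}^2-\|b\|_{L^2}^2=\int_0^\infty(v^*-b^*)^2\ud s+2\int_0^m(v^*-b^*)b^*\ud s.
\]
If $|\Omega|>m$, then $v^*>0=b^*$ on $(m,|\Omega|)$, so the right-hand side of \eqref{eq:domains} is positive. Finally, the left-hand side of \eqref{eq:L2-KJ} is scale invariant. For the unit ball we have $\lambda_1=j^2$ and $b_0(x)=(1-|x|^2)/(2d)$, which gives the constant.
\end{proof}

\begin{remark}
Integrating \eqref{eq:domains} over $\alpha\in(-\infty,\alpha_0)$ gives $\|v_{\alpha_0}\|_{L^1}\ge\|b_{\alpha_0}\|_{L^1}$. For $\alpha_0=0$ this is the Kohler-Jobin inequality, for domains \cite{Koh78} and for doubly connected graphs \cite{MugPlu23}. For domains and general $\alpha_0$ it is also known, see \cite{Koh81,ChiFerMer26}. The rearrangement argument in \cite{ChiFerMer26} bounds $\|v_\alpha\|_{L^2}$ from above at given $\|v_\alpha\|_{L^1}$. Theorem~\ref{thm:domains} bounds the same norm from below at given $\lambda_1$, and so places it between the two sides of the Kohler-Jobin inequality. We have not found \eqref{eq:L2-KJ} in the literature.
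\end{remark}

\end{document}
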